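\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\TT{{\mathbb T}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}

\title[Iteration of Cox rings via Riemann--Hurwitz]%
{Iteration of Cox rings via the Riemann--Hurwitz formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hausen and Wrobel's criterion
for iteration of Cox rings in complexity one.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this note are irreducible and complex.
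Throughout, $X$ is a normal variety with $\OO(X)^* = \CC^*$.
When $\Cl(X)$ is finitely generated, $X$ has a Cox ring
$$
R \ = \ \bigoplus_{\Cl(X)} \Gamma(X,\OO(D)),
$$
see~\cite{ADHL}, and when $R$ is finitely generated too,
$X_1 := \Spec R$ is called the total coordinate space of $X$.
Following Hausen and Wrobel~\cite{HW}, we say that $X$
\emph{admits iteration of Cox rings} if there are
$X_1, \ldots, X_p$ such that each $X_{i+1}$ is the total
coordinate space of $X_i$ and $X_p$ is factorial,
that is, $\Cl(X_p) = 0$.

Suppose that $X$ is a $\TT$-variety of complexity one:
a torus $\TT$ of dimension $\dim(X)-1$ acts effectively on it.
Arzhantsev, Braun, Hausen and Wrobel~\cite{ABHW} established
iteration of Cox rings for log terminal affine $X$ with
$\OO(X)^\TT = \CC$, and Hausen and Wrobel~\cite{HW} then found
a necessary and sufficient condition for general~$X$.
Our purpose is to give a simpler proof of their result.

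We start with $\OO(X)^\TT = \CC$.
For rational $X$, the torus action provides a presentation
$R = \CC[T_{ij},S_k]/I$, see~\cite{HS,HW0}, in which $I$ is
generated by trinomials
$$
\alpha_i T_i^{l_i} + \beta_i T_{i+1}^{l_{i+1}} + \gamma_i T_{i+2}^{l_{i+2}},
\qquad 0 \le i \le r-2,
\qquad
T_i^{l_i} := T_{i1}^{l_{i1}} \cdots T_{in_i}^{l_{in_i}}.
$$
With $\mathfrak{l}_i := \gcd(l_{i1},\ldots,l_{in_i})$,
the ring $R$ is called \emph{hyperplatonic} if
$\sum_{i=0}^r \mathfrak{l}_i^{-1} > r-1$.

\begin{theorem}[{\cite[Thm.~1.1]{HW}}]
\label{thm:main}
For a normal $\TT$-variety $X$ of complexity one with
$\OO(X)^\TT = \CC$, the following are equivalent.
\begin{enumerate}
\item[(i)]
$X$ admits iteration of Cox rings.
\item[(ii)]
$X$ is rational and its Cox ring is factorial or hyperplatonic.
\end{enumerate}
\end{theorem}

The words ``factorial or'' are absent from the statement in the
arXiv version of~\cite{HW}, whose proof sets the factorial case
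aside. They are present when Wrobel restates the theorem
in~\cite[Sec.~1]{Wr}, and they cannot be dropped.
Indeed, the $\CC^*$-surface $V(T_0^2+T_1^3+T_2^7) \subseteq \CC^3$
is factorial, hence its own total coordinate space, whereas
$1/2+1/3+1/7 < 1$.

For $\OO(X)^\TT \ne \CC$, the variety $X_1$ can have
non-constant units; this happens for
$X_1 = V(T_{11}^2T_{12}^2 - T_{21}^2 - 1)$.
The next statement therefore uses the standard convention that
a variety with free finitely generated class group has a Cox
ring regardless of its units, see~\cite[Sec.~1.4.1]{ADHL}.

\begin{theorem}[{\cite[Thm.~1.2]{HW}}]
\label{thm:second}
A normal $\TT$-variety $X$ of complexity one with
$\OO(X)^\TT \ne \CC$ admits iteration of Cox rings exactly
when $X$ and $X_1$ are both rational.
In that case $X_2$ is factorial.
\end{theorem}

The proof of Theorem~\ref{thm:main} in~\cite{HW} is the only
earlier one we know of. It computes the equations of the iterated
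Cox ring and compares them case by case with a rationality
criterion, which~\cite{ABHW} derives from a genus formula.
We need neither these results nor the list of platonic triples.
Instead, we read $\sum \mathfrak{l}_i^{-1} - (r-1)$ as the
orbifold Euler characteristic $\chi$ of the quotient curve of $X$.
Each step of the iteration induces a Galois covering of quotient
curves and multiplies $\chi$ by the degree, and a step of degree
one yields a factorial ring.
Since $\chi \le 2$, the iteration ends if $\chi > 0$.
Conversely, if it ends, then the orbifold points of the last curve
have pairwise coprime orders. So the deck transformations of the
last non-trivial covering fix each of them.
Hence there are at most two such points, which gives $\chi > 0$.

The covering of quotient curves was studied by Altmann and
Petersen~\cite{AP}, and the genus of the covering curve is the one
computed in~\cite[Sec.~5]{ABHW}.
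Multiplicativity of the orbifold Euler characteristic is classical,
see~\cite[\S 2]{Sc}.
The idea of dividing out tori so as to turn the iteration into a
tower of finite coverings is used by Braun~\cite{Br} and by Braun
and Moraga~\cite{BM} to prove termination for Fano type varieties
and klt singularities.
What we add is the observation that $\chi$ and the fixed point
argument suffice for both directions of Theorem~\ref{thm:main}.
Apart from basic facts on curves and torus actions, we use only the
general properties of Cox rings listed in Remark~\ref{rem:cox}.

\tableofcontents

\section{Proof of Theorem~\ref{thm:main}}

Construction~\ref{constr:curve}, Remark~\ref{rem:cox} and
Lemma~\ref{lem:pres} collect known material; the argument proper
begins with Lemma~\ref{lem:coprime}.
A non-zero rational function is called \emph{homogeneous} for a
group action if it is an eigenvector.

\begin{construction}
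\label{constr:curve}
Let $Y$ be a normal $\TT$-variety of complexity one and $C$ the
smooth projective curve with function field $\CC(Y)^\TT$.
The rational map $\pi \colon Y \dashrightarrow C$ is defined in
codimension one, so divisors of $C$ pull back to invariant Weil
divisors of $Y$. We call $\pi^*a$ the \emph{fiber} over $a \in C$.
Fibers over distinct points have no common component.
The \emph{multiplicity} $\mu(a)$ is the greatest common divisor of
the coefficients of $\pi^*a$, with $\mu(a) = 0$ if $\pi^*a = 0$.

An effective torus action is generically free and has a rational
section. Thus $Y$ contains an invariant open set
$\TT \times U$ with $U \subseteq C$ open and dense.
In particular, almost all fibers are prime divisors, and only
finitely many invariant prime divisors dominate $C$.
Moreover, we have the following.
\begin{enumerate}
\item[(T1)]
The field $\CC(C)$ is algebraically closed in $\CC(Y)$.
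\item[(T2)]
Every divisor on $Y$ is linearly equivalent to an invariant one.
Every rational function with invariant divisor is $\TT$-homogeneous.
\item[(T3)]
$\Cl(Y)$ is finitely generated $\Leftrightarrow$ $C \cong \PP_1$
$\Leftrightarrow$ $Y$ is rational.
\item[(T4)]
$\OO(Y)^\TT = \CC$ holds if and only if $\mu(a) \ge 1$
for all $a \in C$.
\end{enumerate}
Indeed, $\CC(Y)$ is purely transcendental over $\CC(C)$, we have
$\Cl(\TT \times U) = \Cl(U)$, and every unit on $\TT \times U$ is a
character times a unit on $U$. As $U$ may be shrunk, this gives
(T1) to (T3). For (T4), note that $\OO(Y)^\TT$ consists of the
functions on $C$ having poles only where $\mu$ vanishes.

If $\OO(Y)^\TT = \CC$, then we define, with $g(C)$ denoting the genus,
$$
\chi(Y) \ := \ 2 - 2g(C) - \sum_{a \in C} \left(1 - \frac{1}{\mu(a)}\right).
$$
We have $\chi(Y) \le 2$, and by (T3) the variety $Y$ is rational
if $\chi(Y) > 0$.
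\end{construction}

\begin{remark}
\label{rem:cox}
Let $Y$ be any normal variety having a Cox ring $R$.
Up to factors from $\OO(Y)^*$, the non-zero homogeneous elements
of $R$ are the canonical sections $1_D$ of the effective divisors
$D$, and $1_{D+E} = 1_D 1_E$.
If $\Cl(Y)$ is free, then $R$ is
factorial~\cite[Prop.~1.4.1.5]{ADHL}.
Now assume that $\OO(Y)^* = \CC^*$ and that $R$ is finitely generated.
The action of $H := \Spec \CC[\Cl(Y)]$ on $Y' := \Spec R$ has the
following properties, see~\cite[Secs.~1.5, 1.6 and~4.2.3]{ADHL}.
\begin{enumerate}
\item[(C1)]
$Y'$ is a normal variety, its $H$-homogeneous units are constant,
and every $H$-invariant divisor on $Y'$ is the divisor of an
$H$-homogeneous rational function.
\item[(C2)]
There is an $H$-principal bundle $q \colon W \to Y_{\mathrm{reg}}$,
where $W \subseteq Y'$ is an invariant open set with complement of
codimension at least two.
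\item[(C3)]
For any action of a torus $\TT$ on $Y$, there is an isogeny of tori
$\tilde\TT \to \TT$ and an action of $\tilde\TT$ on $Y'$ which
commutes with $H$ and makes $q$ equivariant.
\end{enumerate}
\end{remark}

The following presentation is due to~\cite{HS,HW0}.
We include a proof because we need its exponents as the
coefficients of the fibers.

\begin{lemma}
\label{lem:pres}
Let $Y$ be a rational normal $\TT$-variety of complexity one
having a Cox ring $R$. Choose distinct $a_0, \ldots, a_r \in C$,
$r \ge 1$, such that all other fibers are prime, and write
$\pi^*a_i = \sum_j l_{ij}D_{ij}$ with prime divisors $D_{ij}$.
\begin{enumerate}
\item[(i)]
The $\CC$-algebra $R$ is finitely generated.
\item[(ii)]
If $\OO(Y)^\TT = \CC$ and $\OO(Y)^* = \CC^*$, then $R$ has a
trinomial presentation with exponents $l_{ij}$.
In particular, $R$ is hyperplatonic if and only if $\chi(Y) > 0$.
\end{enumerate}
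\end{lemma}

\begin{proof}
Let $E_1, \ldots, E_m$ be the invariant prime divisors dominating $C$.
By (T2), each homogeneous component of $R$ is a rational
$\TT$-module $\Gamma(Y,\OO(D))$ with $D$ invariant.
It is spanned by its eigenvectors, which are the sections with
invariant divisor of zeros.
The canonical sections of the fibers can be taken from a
two-dimensional vector space $V \subseteq R$, the pullback of the
linear forms on $C \cong \PP_1$.
So $R$ is generated by $V$, the $1_{D_{ij}}$, the $1_{E_k}$ and
$\OO(Y)^*$. The group $\OO(Y)^* \subseteq \OO(\TT \times U)^*$ is
finitely generated modulo $\CC^*$, and (i) follows.

For (ii), send $T_{ij}$ to $1_{D_{ij}}$ and $S_k$ to $1_{E_k}$.
The $T_i^{l_i}$ go to pairwise linearly independent elements of $V$.
Hence any three consecutive ones satisfy a trinomial relation, and
we obtain an epimorphism $\CC[T_{ij},S_k]/I \to R$.
Its source is spanned by the products
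$M (T_0^{l_0})^{x} (T_1^{l_1})^{y}$, where $M$ is a monomial
divisible by no $T_i^{l_i}$.
To see that their images are linearly independent, it suffices to
consider those of one degree and one $\TT$-weight.
The quotient of two of these lies in $\CC(C)$, so their divisors
differ by the pullback of a divisor of degree zero.
As the divisor of a monomial $M$ contains no full fiber, the two
products have the same $M$ and the same $x+y$.
So the images in question are a fixed section times distinct powers
of the non-constant function $T_0^{l_0}/T_1^{l_1}$, and thus are
linearly independent.
Finally, $\mu(a_i) = \mathfrak{l}_i$ gives
$\chi(Y) = \sum \mathfrak{l}_i^{-1} - (r-1)$.
\end{proof}

\begin{lemma}
\label{lem:coprime}
Let $Y$ be a normal $\TT$-variety of complexity one with
$\Cl(Y) = 0$ and $\OO(Y)^* = \CC^*$. Then $\mu(a)$ and $\mu(b)$
are coprime for any two points $a \ne b$ of~$C$.
\end{lemma}

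\begin{proof}
By (T3), there is a $t \in \CC(C)$ with divisor $a-b$.
If $n \ge 1$ divides $\mu(a)$ and $\mu(b)$, then
$\pi^*(a-b) = n \ddiv(f)$ for some $f \in \CC(Y)$, and after
scaling, $f^n = t$. By (T1), we have $f \in \CC(C)$.
Since $t$ has a simple zero, $n = 1$.
\end{proof}

We now describe one step of the iteration.

\begin{proposition}
\label{prop:step}
Let $Y$ be a rational normal $\TT$-variety of complexity one with
$\OO(Y)^* = \CC^*$ and let $Y'$ be its total coordinate space.
Let $G$ be the quotient of $\tilde\TT \times H$ that acts
effectively on $Y'$, and $\TT' \subseteq G$ its identity component.
Then $Y'$ is a $\TT'$-variety of complexity one, and its data
$C'$, $\pi'$, $\mu'$ satisfy the following.
\begin{enumerate}
\item[(i)]
The map $q$ induces a Galois covering $\varphi \colon C' \to C$
with group $G/\TT'$. If its degree $d$ equals one,
then $Y'$ is factorial.
\item[(ii)]
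The function $\mu'$ is $G/\TT'$-invariant, and
$\mu(\varphi(b)) = e(b) \mu'(b)$ holds for all $b \in C'$,
where $e(b)$ is the ramification index.
\item[(iii)]
If $\OO(Y)^\TT = \CC$, then $\OO(Y')^{\TT'} = \CC$,
$\OO(Y')^* = \CC^*$ and $\chi(Y') = d \, \chi(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $Y'$ exists by (T3) and Lemma~\ref{lem:pres}.
By (C2), we have $\CC(Y')^G = \CC(Y)^\TT$.
So the finite group $G/\TT'$ acts on $\CC(Y')^{\TT'}$ with fixed
field $\CC(C)$. In particular, $\TT'$ acts with complexity one.

We prove (i). As the diagonalizable group $G$ acts effectively on
the affine variety $Y'$, the weights of $\OO(Y')$ generate its
character group. Hence
\begin{equation}
\label{eq:weights}
\text{every character of $G$ is the weight of a rational function on $Y'$.}
\tag{$*$}
\end{equation}
Applied to the characters of $G/\TT'$, this shows that $G/\TT'$
acts faithfully on $\CC(C')$, so it is the Galois group.
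If $d=1$, then $G = \TT'$, and (T2) and (C1) give $\Cl(Y') = 0$.

We prove (ii). For $a \in C$, the group $G$ permutes the points
$b$ over $a$ transitively, and their fibers along with them.
So $e(b)$ and $\mu'(b)$ depend only on $a$. On $W$ we have
$$
q^* \pi^* a \ = \ \sum_{\varphi(b) = a} e(b) \, (\pi')^* b .
$$
Since $q$ is smooth and surjective, the coefficients on the left
have greatest common divisor $\mu(a)$.
On the right, the greatest common divisor is $e(b)\mu'(b)$.

We prove (iii). From (ii) and (T4) we get $\OO(Y')^{\TT'} = \CC$.
A unit $u$ of $Y'$ is $\TT'$-homogeneous by (T2).
For $h \in H$, the regular function $(h \cdot u)/u$ is therefore
$\TT'$-invariant, hence constant.
So $u$ is $H$-homogeneous, and constant by (C1).
Finally, the Riemann--Hurwitz formula and (ii) yield
\begin{align*}
\chi(Y')
& \ = \ d\,(2-2g(C)) - \sum_{b \in C'} (e(b)-1)
  - \sum_{b \in C'} \left(1 - \frac{1}{\mu'(b)}\right)
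\\
& \ = \ d\,(2-2g(C))
  - \sum_{b \in C'} e(b) \left(1 - \frac{1}{\mu(\varphi(b))}\right)
\ = \ d \, \chi(Y).
\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $X_0 := X$. As long as $X_{i-1}$ is rational,
Proposition~\ref{prop:step} provides its total coordinate space $X_i$.
This is again of complexity one, with only constant units and only
constant invariant functions. It comes with a Galois covering
$C_i \to C_{i-1}$ of some degree $d_i$, and
$$
\chi(X_i) \ = \ d_1 \cdots d_i \, \chi(X).
$$

Assume (ii). If $X_1$ is factorial, then (i) holds.
Otherwise $\chi(X) > 0$ by Lemma~\ref{lem:pres}.
Inductively, every $X_i$ exists, satisfies $\chi(X_i) > 0$ and
thus is rational. Since $\chi(X_i) \le 2$ for all $i$,
some $d_i$ equals one. Then $X_i$ is factorial by
Proposition~\ref{prop:step}~(i).

Assume (i), with $X_p$ factorial. By (T3), all of
$X_0, \ldots, X_p$ are rational.
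Suppose that $X_1$ is not factorial. Then $d_1 > 1$, so there is a
largest $k \le p$ with $d_k > 1$.
The map $C_p \to C_k$ is an isomorphism, and it preserves
multiplicities by Proposition~\ref{prop:step}~(ii).
By Lemma~\ref{lem:coprime}, the multiplicities on $C_k$ are thus
pairwise coprime; in particular, those greater than one are distinct.
A non-trivial deck transformation of $C_k \to C_{k-1}$ preserves
multiplicities, and so it fixes every point of multiplicity greater
than one. But a non-trivial automorphism of $C_k \cong \PP_1$ has at
most two fixed points. Each of them contributes less than one to the
sum defining $\chi(X_k)$, so $\chi(X_k) > 0$.
Hence $\chi(X) > 0$, and the Cox ring of $X$ is hyperplatonic by
Lemma~\ref{lem:pres}.
\end{proof}

\section{Proof of Theorem~\ref{thm:second}}

Here the first covering already removes all multiple fibers.
We deduce directly that $\Cl(X_1)$ is free if $X_1$ is rational;
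the class groups of total coordinate spaces are computed
explicitly in~\cite{Wr}, using~\cite{HW}.

Let $X$ be a rational normal $\TT$-variety of complexity one with
$\OO(X)^* = \CC^*$ and $\OO(X)^\TT \ne \CC$.
We use the notation of Proposition~\ref{prop:step} for $Y = X$,
so that $Y' = X_1$. By (T4), some fiber of $\pi$ is zero.
Choose a coordinate $t$ on $C = \CC \cup \{\infty\}$ such that
$\pi^*\infty = 0$.

\begin{lemma}
\label{lem:primitive}
For $b \in C'$, we have $\mu'(b) = 0$ if $\varphi(b) = \infty$,
and $\mu'(b) = 1$ otherwise.
\end{lemma}

\begin{proof}
The first claim follows from Proposition~\ref{prop:step}~(ii).
Let $a := \varphi(b) \ne \infty$. Then $\pi^*a$ is the divisor of
$t-a$ on $X$. As $t-a$ is not a unit, $\mu(a) \ge 1$.
The divisor of $t-a$ on $X_1$ is $\mu(a)$ times an $H$-invariant
divisor. So (C1) gives $t-a = u^{\mu(a)}$ with $u \in \CC(X_1)$,
and (T1) gives $u \in \CC(C')$.
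Thus $\mu(a)$ divides $\ord_b(t-a) = e(b)$.
Now $\mu(a) = e(b)\mu'(b)$ forces $\mu'(b) = 1$.
\end{proof}

\begin{proposition}
\label{prop:free}
If $X_1$ is rational, then $\Cl(X_1)$ is finitely generated and free.
\end{proposition}

\begin{proof}
By (T2) and (T3), we have to show that a $\TT'$-invariant divisor
$D$ with $nD = \ddiv(f)$ for some $n \ge 1$ is principal.
The function $f$ is $\TT'$-homogeneous by (T2).
Its weight extends to $G$, so~\eqref{eq:weights} provides a
$G$-homogeneous $s$ with $f/s \in \CC(C')$. Thus
$$
nD \ = \ \ddiv(s) + (\pi')^*B
$$
with a divisor $B$ on $C'$. By Lemma~\ref{lem:primitive}, we may
delete from $B$ the points over $\infty$.
For $\gamma \in G$, we have
$(\pi')^*(\gamma B - B) = n(\gamma D - D)$.
All fibers involved have multiplicity one,
so $\gamma B \equiv B$ modulo $n$.
Write $B = B_0 + nB_1$, where $B_0$ has coefficients in
$\{0, \ldots, n-1\}$. Then $B_0$ is $G$-invariant, and hence so is
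$$
n\,(D - (\pi')^*B_1) \ = \ \ddiv(s) + (\pi')^*B_0 .
$$
By (C1), the divisor $D - (\pi')^*B_1$ is principal.
On $C' \cong \PP_1$, the divisor $B_1$ is linearly equivalent to a
multiple of a point over $\infty$, whose fiber is zero.
So $(\pi')^*B_1$ is principal, and therefore $D$ is principal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
If $X$ admits iteration of Cox rings, then $\Cl(X)$ and $\Cl(X_1)$
are finitely generated. By (T3) and Proposition~\ref{prop:step},
both varieties are rational.
Conversely, let both be rational. Then $\Cl(X_1)$ is free by
Proposition~\ref{prop:free}. So $X_1$ has a Cox ring, which is
finitely generated by Lemma~\ref{lem:pres}~(i) and factorial by
Remark~\ref{rem:cox}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
K.~Altmann, L.~Petersen:
\emph{Cox rings of rational complexity-one $T$-varieties}.
J. Pure Appl. Algebra 216 (2012); arXiv:1009.0478.

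\bibitem{ABHW}
I.~Arzhantsev, L.~Braun, J.~Hausen, M.~Wrobel:
\emph{Log terminal singularities, platonic tuples and iteration
of Cox rings}.
Eur. J. Math. 4 (2018); arXiv:1703.03627.

\bibitem{ADHL}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface:
\emph{Cox rings}.
Cambridge Studies in Advanced Mathematics 144,
Cambridge University Press, 2015.

\bibitem{Br}
L.~Braun:
\emph{Gorensteinness and iteration of Cox rings for Fano type
varieties}.
arXiv:1903.07996.

\bibitem{BM}
L.~Braun, J.~Moraga:
\emph{Iteration of Cox rings of klt singularities}.
arXiv:2103.13524.

\bibitem{HS}
J.~Hausen, H.~S\"u\ss:
\emph{The Cox ring of an algebraic variety with torus action}.
Adv. Math. 225 (2010); arXiv:0903.4789.

\bibitem{HW0}
J.~Hausen, M.~Wrobel:
\emph{Non-complete rational $T$-varieties of complexity one}.
Math. Nachr. 290 (2017); arXiv:1512.08930.

\bibitem{HW}
J.~Hausen, M.~Wrobel:
\emph{On iteration of Cox rings}.
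J. Pure Appl. Algebra 222 (2018); arXiv:1704.06523.

\bibitem{Sc}
P.~Scott:
\emph{The geometries of $3$-manifolds}.
Bull. London Math. Soc. 15 (1983), 401--487.

\bibitem{Wr}
M.~Wrobel:
\emph{Divisor class groups of rational trinomial varieties}.
J. Algebra 542 (2020); arXiv:1806.08410.

\end{thebibliography}

\end{document}
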